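# Optimal transport paths are geodesics: a short proof by pruning in space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia's theorem says that the concave transport cost $J_\alpha$ is an ideal and perfect quasimetric on the probability measures with at most $N$ atoms. It also identifies the induced intrinsic metric with the branched transport distance $d_\alpha$, so that optimal transport paths are geodesics. We give a short, self-contained proof. The identification needs no structure theory of transport paths, and the rest follows from one observation: an extreme sequence of transport plans is a forest in space-time. The proof improves the ideality constant from $N^{2(1-\alpha)}$ to $(2N-1)^{1-\alpha}$ and closes a gap in the original proof of perfectness. Three details of the printed statement are false. We correct them and give counterexamples.

## 1. The theorem

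### Definitions

The definitions are those of [X09]. Let $(Y,d)$ be a geodesic metric space, let $0\le\alpha<1$, and put $0^\alpha=0$. The function $t^\alpha$ is concave and nondecreasing on $[0,\infty)$, and

$$\Big(\sum_{i=1}^p t_i\Big)^\alpha\le\sum_{i=1}^p t_i^\alpha\le p^{1-\alpha}\Big(\sum_{i=1}^p t_i\Big)^\alpha. \tag{1}$$

Let $\mathcal A_N$ be the set of probability measures on $Y$ supported on at most $N$ points, and let $\mathcal A_\infty=\bigcup_N\mathcal A_N$. A *plan* from $a$ to $b$ is a measure $\gamma$ on $Y\times Y$ with marginals $a$ and $b$. Put

$$H(\gamma)=\sum_{x,y}\gamma(x,y)^\alpha\, d(x,y),\qquad J(a,b)=J_\alpha(a,b)=\min_\gamma H(\gamma).$$

The minimum exists because $H$ is concave on a polytope. Clearly $J$ is symmetric and vanishes exactly when $a=b$. It is an *ideal quasimetric* on $\mathcal A_N$ if, for some constant $\sigma$, every finite sequence in $\mathcal A_N$ satisfies $J(\mu_0,\mu_k)\le\sigma\sum_j J(\mu_{j-1},\mu_j)$.

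A *curve with $k$ pieces* is a map $f:[0,1]\to\mathcal A_N$ with a partition of $[0,1]$ into $k$ closed intervals. On each interval, $f$ must be $J$-Lipschitz and $J$ must be a metric on the image. The length $L(f)$ is the sum of the metric lengths of the pieces. Thus

$$\sum_j J\big(f(t_{j-1}),f(t_j)\big)\le L(f) \tag{2}$$

for every partition of $[0,1]$ whose intervals each lie in a piece.

Let $D_N^{(k)}(a,b)$ be the infimum of the lengths of curves with $k$ pieces from $a$ to $b$ in $\mathcal A_N$. As $k\to\infty$, it decreases to the *intrinsic distance* $D_N(a,b)$. Reversing and concatenating curves shows that $D_N$ is symmetric and satisfies the triangle inequality. One calls $J$ *perfect* on $\mathcal A_N$ if each sequence $D_N^{(k)}(a,b)$ is eventually finite and constant.

A *transport path* $G$ from $a$ to $b$ is a finite directed graph whose edges $e$ are geodesic segments from $e^-$ to $e^+\ne e^-$, with weights $w_e>0$ satisfying

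$$\sum_e w_e(\delta_{e^+}-\delta_{e^-})=b-a. \tag{3}$$

Its cost is $M(G)=\sum_e w_e^\alpha\, d(e^-,e^+)$, and $d_\alpha(a,b)=\inf_G M(G)$. A path attaining the infimum is *optimal*. Parallel edges may be allowed, since by (1) merging them does not increase the cost.

### Statement

**Theorem.** *Let $1\le N\le\infty$, and let $a,b\in\mathcal A_N$ have $m$ and $n$ atoms. Put $r=m+n-1$ and $q=2(m+n)-3$.*

**(A) Geodesics.** *We have $D_\infty(a,b)=d_\alpha(a,b)$. Every optimal transport path, traversed one edge at a time in a suitable order, is a geodesic for this distance.*

**(B) Ideality.** *For all $a=\mu_0,\mu_1,\dots,\mu_k=b$ in $\mathcal A_\infty$,*

$$J(a,b)\le r^{1-\alpha}\sum_{j=1}^k J(\mu_{j-1},\mu_j).$$

*So for finite $N$, $J$ is an ideal quasimetric on $\mathcal A_N$ with constant $(2N-1)^{1-\alpha}$. This part holds in every metric space $Y$.*

**(C) Perfectness.** *We have $D_N^{(k)}(a,b)=D_N(a,b)<\infty$ for all $k\ge q$, and $D_N$ is a length metric on $\mathcal A_N$. If $N\ge r$, then $D_N(a,b)=d_\alpha(a,b)$.*

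**(D) Existence.** *If closed bounded subsets of $Y$ are compact, then optimal transport paths exist, and any two points of $(\mathcal A_N,D_N)$ are joined by a geodesic.*

### Previous work and what is new

The cost $M$ goes back to Gilbert [G], and the metric $d_\alpha$ to Xia [X03]. The theorem is a corrected and sharpened form of the main result of [X09] (Theorems 4.14 and 4.17, Corollaries 4.18 and 4.19, Proposition 4.20). That result is restated in [X11] and discussed in the survey [X26]. I know of no other proof. A related dynamical formulation, based on the continuity equation in Euclidean space, is in [BBS].

Xia's proof adds plans as polyhedral chains. It then imports two results from [X03]: the removal of undirected cycles, and the decomposition of an acyclic path into curves. The identification with $d_\alpha$ is deduced from the proof of perfectness, and the geodesic property from a theorem on perfect quasimetric spaces.

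Here (A) comes first and uses none of this machinery (Section 2). For the other parts, we keep the time variable and pass to an extreme point (Section 3). Elementary counting in the resulting forest bounds the ideality constant, the number of pieces and the number of atoms. No result from transport theory is imported.

Keeping time also supplies a missing step. Lemma 4.15 of [X09] claims that traversing a transport path never leaves $\mathcal A_N$. This is false, because splitting an atom creates a new one. So the argument there does not prove perfectness on $\mathcal A_N$. Section 4 proves it for every $N$.

Our statement departs from the printed one in three places. Section 5 shows that the printed version is false in each.

1. The identity $D_N=d_\alpha$ is asserted in [X09] on all of $\mathcal A_N$. The curves need room for $m+n-1$ atoms, and this number is sharp.
2. Optimal paths and geodesics are asserted to exist for every geodesic space $Y$. An additional hypothesis, such as the one in (D), is needed.
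3. Negative $\alpha$ is allowed in [X09], but then $J$ is not a quasimetric. The restatement in [X11] already assumes $0\le\alpha<1$.

Traversing one edge at a time, and bounding the number of pieces by the edges of a tree, are ideas from [X09]. Time-expanded networks are classical [FF], as is minimizing a concave cost at an extreme flow [Z].

## 2. Proof of (A)

**Lemma 1.** *If $w>0$ and $\nu+w\delta_x\in\mathcal A_\infty$ with $\nu\ge0$, then*

$$J(\nu+w\delta_x,\ \nu+w\delta_y)=w^\alpha d(x,y).$$

*Proof.* Leaving $\nu$ in place gives "$\le$". Conversely, let $\gamma$ be any plan and let $0\le\rho<d(x,y)$. The closed ball of radius $\rho$ about $x$ loses mass $w$. By (1),

$$\sum_{(u,v):\ d(x,u)\le\rho<d(x,v)}\gamma(u,v)^\alpha\ \ge\ w^\alpha .$$

Integrate over $\rho$. Each pair $(u,v)$ is counted on an interval of length at most $d(u,v)$, so $H(\gamma)\ge w^\alpha d(x,y)$. ∎

If $c$ is a constant-speed geodesic from $x$ to $y$, call $t\mapsto\nu+w\delta_{c(t)}$ a *move* of mass $w$. By Lemma 1, it is a curve with one piece and length $w^\alpha d(x,y)$. Call it a move *in $\mathcal A_N$* if $\nu$ has fewer than $N$ atoms.

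**From curves to paths.** Given a curve $f$ from $a$ to $b$, take an optimal plan between the endpoints of each piece. Regard each off-diagonal atom of each plan as a weighted edge. These edges satisfy (3), and by (2) they cost at most $L(f)$. Hence $d_\alpha\le D_N$ for every $N$.

**From paths to curves.** Let $G$ be a transport path from $a$ to $b$. If it has a directed cycle, subtract the least weight on the cycle from all edges of the cycle. This preserves (3), deletes an edge and strictly lowers the cost. So we may assume there is no directed cycle. For optimal $G$ this holds automatically.

If $G$ has no edges, then $a=b$. Otherwise some edge $e$ starts at a vertex that no edge enters. By (3), $a$ has mass at least $w_e$ there. Move this mass along $e$ and delete $e$. What remains is a transport path from the new measure to $b$. Repeating gives a string of moves of total length $M(G)$. Hence $D_\infty\le d_\alpha$.

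**Geodesics.** Suppose a string of moves $g$ from $a$ to $b$ in $\mathcal A_N$ has length $\ell=D_N(a,b)$. Parametrize it by arc length. For $s\le t$,

$$\ell\le s+D_N\big(g(s),g(t)\big)+(\ell-t)\le\ell .$$

Thus $D_N(g(s),g(t))=t-s$, so $g$ is a geodesic. With $N=\infty$, this applies to the traversal of any optimal $G$. ∎

## 3. Pruning in space-time

A *chain* from $a$ to $b$ is a sequence $\Gamma=(\gamma_1,\dots,\gamma_k)$, $k\geq 1$, where $\gamma_j$ is a plan from $\mu_{j-1}$ to $\mu_j$, with $\mu_0=a$ and $\mu_k=b$. Its cost is $H(\Gamma)=\sum_jH(\gamma_j)$.

The *diagram* of $\Gamma$ has a node $(j,x)$ for each atom $x$ of $\mu_j$. Whenever $\gamma_j(x,y)>0$, even if $x=y$, it has an arc $e$ from $(j-1,x)$ to $(j,y)$, with mass $w_e=\gamma_j(x,y)$ and length $\ell_e=d(x,y)$. The *width* of $\Gamma$ is the largest number of arcs in one step. A *forest chain* is a chain whose diagram has no undirected cycle.

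**Lemma 2 (pruning).** *Let $\Phi$ be a concave function on the $k$-step chains from $a$ to $b$. For every such chain $\Gamma$, there is a forest chain $\Gamma'$ from $a$ to $b$ with $\Phi(\Gamma')\le\Phi(\Gamma)$.*

*Proof.* The chains from $a$ to $b$ that use only arcs of $\Gamma$ form a compact polytope. Since $\Gamma$ is an average of vertices, some vertex $\Gamma'$ has $\Phi(\Gamma')\le\Phi(\Gamma)$.

Suppose the diagram of $\Gamma'$ has a cycle. Go around it, adding $t$ to the mass of each forward arc and subtracting $t$ from each backward arc. This preserves the net outflow at every node. For small $t$ of either sign it gives a point of the polytope, so $\Gamma'$ is not a vertex, a contradiction. ∎

A *particle* is a positive mass travelling through the diagram from time $0$ to time $k$. Let $\eta$ be the least positive number of the form $a(S)-b(T)$ with $S,T\subset Y$. There are finitely many such numbers, and $\eta$ depends only on $a$ and $b$.

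**Lemma 3 (counting).** *Let $\Gamma$ be a forest chain from $a$ to $b$.*

1. *It is a sum of at most $r$ particles. In particular, its width is at most $r$.*
2. *Every arc has mass at least $\eta$.*
3. *If its width is at most $N$, then $a$ is joined to $b$ by at most $q$ moves in $\mathcal A_N$, each of mass at least $\eta$, with total length at most $H(\Gamma)$.*

*Proof.* (1) Let the forest have $V$ nodes and $E\le V-1$ arcs. Start with one particle for each atom of $a$, and go forward in time. At a node with $h\ge1$ outgoing arcs, lay the particles present end to end, and make $h-1$ cuts to fill these arcs. Each cut divides at most one particle, and both parts inherit its past route. The total number of cuts is $E-(V-n)\le n-1$. So we end with at most $m+n-1$ particles.

(2) Delete the arc, and sum the mass balance over the component containing its tail. This expresses its mass as $a(S)-b(T)$.

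(3) At each node with exactly one incoming and one outgoing arc, join these two arcs. This groups the arcs into *threads* of constant mass. The threads are the edges of a forest with $m+n$ initial and final nodes and, say, $s$ other nodes, each of degree at least $3$. If there are $p$ threads, then

$$p\le m+n+s-1,\qquad 2p\ge m+n+3s .$$

Hence $p=3p-2p\le q$.

Let the mass of each thread wait at the thread's starting point until its last step, and then go to its endpoint in one move. Perform the moves belonging to step $j$ one at a time, for $j=1,\dots,k$. By mass balance, the threads ending at an intermediate node deliver exactly the mass of the threads starting there. So this takes $a$ to $b$.

Throughout step $j$, the measure is a sum of point masses, one for each arc of that step. Hence the moves are in $\mathcal A_N$. By the triangle inequality in $Y$, the length of each move is at most the cost of its thread. ∎

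**Proof of (B).** Choose optimal plans between consecutive $\mu_j$, and prune with $\Phi=H$ to get $\Gamma'$. Write $\Gamma'$ as a sum of at most $r$ particles, where particle $i$ has mass $u_i$ and goes from $x_i$ to $y_i$. Then $\sum_i u_i\delta_{(x_i,y_i)}$ is a plan from $a$ to $b$. By (1),

$$J(a,b)\le\sum_i u_i^\alpha d(x_i,y_i)\le\sum_e\ell_e\sum_{i\text{ uses }e}u_i^\alpha\le r^{1-\alpha}H(\Gamma')\le r^{1-\alpha}\sum_jJ(\mu_{j-1},\mu_j).$$

No geodesic of $Y$ was used. ∎

**Proof of the equalities in (C) for $N\ge r$.** By (2), a curve $f$ from $a$ to $b$ in $\mathcal A_\infty$ gives a chain of cost at most $L(f)$. Prune it with $\Phi=H$. The result has width at most $r$, so Lemma 3 gives $D_r^{(q)}(a,b)\le L(f)$. For $N\ge r$ and $k\ge q$, we therefore have, at the pair $(a,b)$,

$$d_\alpha\le D_N\le D_N^{(k)}\le D_r^{(q)}\le D_\infty=d_\alpha .\qquad∎$$

Everything proved so far also holds for $\alpha=1$.

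## 4. Perfectness for every $N$, and existence

**Proof of the rest of (C).** Moving the atoms of $a$ to one point and then distributing them to $b$ shows that $D_N(a,b)<\infty$. By (B) and (2), $D_N(a,b)\ge r^{\alpha-1}J(a,b)$, so $D_N$ is a metric. It is a length metric because the $D_N$-length of a curve $f$ is at most $L(f)$.

Now let $N$ be finite, and let $f$ be a curve from $a$ to $b$ in $\mathcal A_N$, with Lipschitz constant $C$ on each piece. It remains to show that $D_N^{(q)}(a,b)\le L(f)$. We prune with a penalty for excess width. Let

$$R(\gamma)=\min\{1-\gamma(F):\ F\subset Y\times Y,\ |F|\le N\}$$

be the mass of a plan outside its $N$ heaviest atoms. As a minimum of affine functions, $R$ is concave. For a chain, put $R(\Gamma)=\sum_jR(\gamma_j)$.

Fix $t$, and choose $\rho>0$ so that distinct atoms of $f(t)$ are at least $2\rho$ apart. For $s$ near $t$, let $\gamma$ be an optimal plan between $f(s)$ and $f(t)$. Each atom of $f(s)$ is at distance less than $\rho$ from at most one atom of $f(t)$. So $\gamma$ has at most $N$ arcs shorter than $\rho$, and (1) gives

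$$\rho\,R(\gamma)^\alpha\le H(\gamma)\le C|s-t| .$$

Since $\alpha<1$, it follows that $R(\gamma)=o(|s-t|)$ as $s\to t$. (For $\alpha=0$, it follows that $R(\gamma)=0$ near $t$.)

Given $\varepsilon>0$, call an interval $[s,t]$ *good* if it lies in a piece and some optimal plan from $f(s)$ to $f(t)$ has $R\le\varepsilon(t-s)$. We have shown that all sufficiently short intervals with a given endpoint are good. Hence $[0,1]$ has a finite partition into good intervals. Indeed, the supremum of the points reachable from $0$ by finitely many consecutive good intervals is itself reachable, and cannot be less than $1$. By (2), this partition gives a chain $\Gamma$ with

$$H(\Gamma)\le L(f),\qquad R(\Gamma)\le\varepsilon .$$

Put $K=(L(f)+1)/\eta$, take $\varepsilon<1/K$, and prune with $\Phi=H+KR$. The resulting forest chain satisfies

$$H(\Gamma')+KR(\Gamma')\le L(f)+K\varepsilon<K\eta .$$

Thus $R(\Gamma')<\eta$. Every arc of $\Gamma'$ has mass at least $\eta$, so its width is at most $N$. Lemma 3 gives $D_N^{(q)}(a,b)\le L(f)+K\varepsilon$. Let $\varepsilon\to0$. ∎

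**Proof of (D).** Since $D_\infty(a,b)=D_r(a,b)$, we may assume that $N$ is finite. We have just approximated $D_N(a,b)$ by strings of at most $q$ moves in $\mathcal A_N$, each of mass at least $\eta$. In a string of length $\ell$, the distances moved add up to at most $\ell/\eta^\alpha$. So along a minimizing sequence all atoms stay in one compact set.

Each move goes from $\nu+w\delta_x$ to $\nu+w\delta_y$, where $\nu$ is a sum of $N-1$ point masses, some possibly zero. Pass to a subsequence along which the number of moves is constant and all these masses and positions converge. The limits define a string of moves from $a$ to $b$ in $\mathcal A_N$. Its length is $D_N(a,b)$, because $w^\alpha d(x,y)$ is continuous for $w\ge\eta$. By Section 2 it is a geodesic. For $N=r$, its nontrivial moves are the edges of an optimal transport path. ∎

This completes the proof of the theorem.

## 5. Why the corrections are necessary

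**Example 1: $m+n-1$ atoms can be needed.** Let $Y=\mathbb R$ and $m,n\ge2$. Give $a$ atoms at $0$ and $n,\dots,r-1$. Give $b$ atoms at $1,\dots,n-1$ and $r$. Choose the masses so that $a\{0\}>\frac12$ and $b\{r\}>\frac12$. The smallest instance is

$$a=\tfrac23\delta_0+\tfrac13\delta_2,\qquad b=\tfrac13\delta_1+\tfrac23\delta_3 .$$

We claim that $D_N(a,b)>d_\alpha(a,b)$ whenever $\max(m,n)\le N<r$.

The function $F(x)=(a-b)\big((-\infty,x]\big)$ is positive exactly on $[0,r)$, and it jumps at $0,1,\dots,r$. The edges $[i,i+1]$ with weights $F(i)$ show that $d_\alpha(a,b)\le\int F^\alpha$.

Suppose $D_N(a,b)=d_\alpha(a,b)$. Take a minimizing string of moves from the proof of (D), and discard the trivial moves. For all but finitely many $x$, the moves crossing $x$ carry net mass $F(x)$. Their values $w^\alpha$ therefore sum to at least $F(x)^\alpha$, and to strictly more if there are two or more of them. Integrating in $x$ shows that the moves tile $[0,r]$, and that each goes to the right with mass $F$. In particular, no move passes over an integer.

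Let two tiles meet at $x$. If $a\{x\}=0$, the right move needs the mass brought by the left one. If $b\{x\}=0$, the left move cannot come later, since its mass would be stranded at $x$. The supports of $a$ and $b$ are disjoint, so the moves occur from left to right. While mass is in transit inside $(n-1,n)$, there are thus also atoms at all of $1,\dots,r-1$. Hence $N\ge r$.

**Example 2: optimal paths and geodesics need not exist.** Let $0<\alpha<1$ and $c=2^{-\alpha}$. Give $\mathbb R^3$ the $\ell^1$ norm, and let $Y=\{x:x_1+x_2+x_3>0\}$. This set is convex, hence geodesic. Take $a=\frac12(\delta_{e_1}+\delta_{e_2})$ and $b=\delta_{e_3}$.

A forest chain from $a$ to $b$ consists of two particles that merge at some point $z$ and then stay together. It costs at least

$$c\|z-e_1\|+c\|z-e_2\|+\|z-e_3\|,$$

and this value is achieved for each $z$. Since $2c>1$, minimizing coordinate by coordinate gives the minimum $2c+1$, attained only at $z=0$. Thus $d_\alpha(a,b)=2c+1$ both in $\mathbb R^3$ and in $Y$, and no path in $Y$ is optimal.

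A geodesic of measures on $Y$ would pass through some $\mu$ with $d_\alpha(a,\mu)=2c$ and $d_\alpha(\mu,b)=1$. By (D) in $\mathbb R^3$, some optimal chain in $\mathbb R^3$ from $a$ to $b$ would then reach $\mu$ at cost $2c$. Distinct chains from $a$ with the same number of steps differ on an arc of positive length, so $H$ is strictly concave on the polytope of Lemma 2. An optimal chain is therefore a vertex, hence a forest chain. Its particles merge at $0$, at cost exactly $2c$. So $\mu=\delta_0$, which is impossible since $0\notin Y$.

**Example 3: negative exponents.** Let $\alpha<0$, with zero masses omitted from $H$. On $\mathbb R$, take $a=(1-\varepsilon)\delta_0+\varepsilon\delta_{-x}$, where $x=\varepsilon^{-\alpha}$. Then

$$J(a,\delta_0)+J(\delta_0,\delta_1)=2,\qquad J(a,\delta_1)\ge\varepsilon^\alpha\to\infty\quad(\varepsilon\to0).$$

So $J$ satisfies no relaxed triangle inequality on $\mathcal A_2$.
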